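# A short proof of the Käenmäki–Nissinen theorem on non-invertible planar self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Nissinen compared the dimension of a planar self-affine set with that of the subset generated by its invertible maps. Their proof that the two dimensions typically differ below 1 uses Gibbs measures, uniqueness of equilibrium states, and a version of the Falconer–Solomyak theorem for singular matrices. We replace all of this by one observation: as the translations vary, a linear image of the attractor contains every linear projection of a single strongly separated self-similar set. This gives a short proof of the full theorem. A small supplement shows that its hypothesis $\max\|A_j\|<\frac12$ is unnecessary.

## 1. Introduction

### Setting

Let $J$ be a finite set, and let $A_j$, $j\in J$, be real $2\times2$ matrices with $\rho=\max_j\|A_j\|<1$. Assume that
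$$I=\{j\in J: A_j\text{ is invertible}\}$$
is non-empty. For $v=(v_j)_{j\in J}\in(\mathbb R^2)^J$ put $f_j(x)=A_jx+v_j$.

We write $E^*$ for the finite words over an alphabet $E$, including the empty word. The product and the composition along a word $w$ are $A_w$ and $f_w$. The coding map
$$\pi_v(\omega)=\sum_{n\ge0}A_{\omega_1\cdots\omega_n}v_{\omega_{n+1}},\qquad \omega\in J^{\mathbb N},$$
is continuous in $\omega$ and linear in $v$. It satisfies $\pi_v(w\omega)=f_w(0)+A_w\pi_v(\omega)$. The attractors of the full system and of its invertible part are
$$X'=X'_v=\pi_v(J^{\mathbb N}),\qquad X=X_v=\pi_v(I^{\mathbb N}).$$

Let $\alpha_1(A)\ge\alpha_2(A)$ be the singular values of $A$. The singular value function $\varphi^t$ equals $\alpha_1^t$ for $0\le t\le1$, $\alpha_1\alpha_2^{t-1}$ for $1<t\le2$, and $(\alpha_1\alpha_2)^{t/2}$ for $t>2$. The sums $Z_n(t)=\sum_{w\in I^n}\varphi^t(A_w)$ are submultiplicative in $n$, so $\lim_n Z_n(t)^{1/n}=\inf_n Z_n(t)^{1/n}$. Throughout,
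$$s=\inf\{t\ge0:\lim_n Z_n(t)^{1/n}\le1\}$$
is the affinity dimension of the *invertible* tuple $(A_i)_{i\in I}$.

We use the terminology of [KN].

- A tuple is *irreducible* if no line $V$ through the origin satisfies $A_jV\subset V$ for all $j$.
- It is *dominated* if there is a set $\mathcal C\subsetneq\mathbb{RP}^1$, a finite union of non-trivial closed intervals, such that each $A_j$ maps each line of $\mathcal C$ to a line in the interior of $\mathcal C$.
- An invertible tuple is *strongly irreducible* if it preserves no non-empty finite set of lines. It is *strictly affine* if some product has real eigenvalues of different moduli.
- The *strong open set condition* (SOSC) asks for an open set $U$ meeting $X$ such that the sets $f_i(U)$, $i\in I$, are disjoint subsets of $U$.

Let **(H)** denote the following hypothesis: $(A_i)_{i\in I}$ is strictly affine and strongly irreducible, and $X$ satisfies the SOSC.

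**Theorem A** (Käenmäki–Nissinen [KN, Theorem 1.1]).

1. *If (H) holds and $s\ge1$, then $\overline{\dim}_M X'=\dim_H X$, and $\dim_H\operatorname{proj}_V X'=1$ for every $V\in\mathbb{RP}^1$.*
2. *Suppose that $(A_j)_{j\in J}$ is dominated or irreducible and contains a rank one matrix, that $\rho<\frac12$, and that $s<1$. Then $\dim_H X'_v>\overline{\dim}_M X_v$ for Lebesgue almost every $v$.*
3. *If (H) holds, $s<1$, and $(A_j)_{j\in J}$ contains a rank one matrix, then for some rank one matrix $A$ in this tuple,*
$$\dim_H X'=\dim_H\operatorname{proj}_{\ker(A)^\perp}X'\le1.$$

### Previous proofs

Most of the work in [KN] goes into part (2). The authors construct Gibbs-type measures, using a theorem of Feng and Käenmäki in the irreducible case and results of Bochi–Morris and Bowen in the dominated case. They show that these are the unique equilibrium states. Comparison with an equilibrium state of the invertible subsystem gives a strict inequality of pressures [KN, Lemmas 2.4–2.9]. Continuity of the pressure, quoted from Feng and Shmerkin, turns this into a gap between affinity dimensions. Finally, they pass to Hausdorff dimension by extending the theorem of Falconer [F2] and Solomyak [S] to singular matrices.

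Bárány and Körtvélyesi [BK, Lemmas 2.1 and 2.2] gave a more direct proof of the gap between affinity dimensions. They cut words at the rank one letters and use a compactness argument adapted from Feng. Their proof assumes that the *invertible* subtuple is irreducible. It therefore covers neither reducible dominated tuples nor tuples that are irreducible only because of their singular matrices. To reach the conclusion of (2) from it, one still needs the singular Falconer–Solomyak theorem. I know of no other proof.

### What is new

We prove part (2) in full without equilibrium states, continuity of the pressure, or the Falconer–Solomyak theorem. The affinity dimension of the full system never appears.

The idea is as follows. Write a rank one matrix as $A_k=u\ell$, with $u$ a vector and $\ell$ a linear form. Regard $v\mapsto\ell\pi_v(\omega)$ as a *point* of $\mathbb R^{2\#J}$. For suitable $\omega$, these points form a strongly separated self-similar set $Y$ of dimension greater than $s$, and $\ell(X'_v)$ contains $\{y\cdot v:y\in Y\}$. Thus (2) reduces to the classical projection theorem for the single set $Y$. We prove the required case of that theorem as well.

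The method also gives a stronger statement.

**Theorem B.** *Part (2) of Theorem A holds without the assumption $\rho<\frac12$.*

By contrast, that assumption cannot be dropped from the Falconer–Solomyak theorem [E].

Several ideas are borrowed. Cutting at a rank one letter comes from [BK]. Viewing overlapping self-similar sets on the line as projections of a separated set goes back to Falconer [F1]. The use of the bound $\frac12$ is the usual transversality estimate of [F2, S]. Our proofs of (1) and (3) are condensed versions of those in [KN], and I claim no new idea for them.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is needed only for Theorem B.

### Quoted results

Apart from basic properties of dimension, part (2) and Theorem B use only the **energy criterion** [M, Chapter 8]: a compact set carrying a probability measure $\mu$ with $\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)<\infty$ has Hausdorff dimension at least $t$.

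Parts (1) and (3) use the same theorem about invertible systems as [KN] does.

**Theorem C** (Bárány–Hochman–Rapaport [BHR, Theorems 1.1 and 7.1]). *Under (H), $\dim_H X=\min\{2,s\}$, and $\dim_H\operatorname{proj}_V X=\min\{1,s\}$ for every $V\in\mathbb{RP}^1$.*

Bárány, Käenmäki and Kolossváry recently pointed out and closed a slight gap in the proof of the projection statement; see [BKK, §1.1 and Theorem 1.4].

An input of this kind is unavoidable. If the only singular map is constant, then $X'\setminus X$ is countable. In that case part (1) already asserts that the box and Hausdorff dimensions of the invertible set $X$ agree and that all its projections have dimension 1.

## 2. Upper bounds, and parts (1) and (3)

We need two immediate consequences of the definition of $s$:
$$\sum_{w\in I^*}\varphi^t(A_w)<\infty\quad\text{if }t>s,\tag{2.1}$$
$$\sum_{w\in I^*}\|A_w\|^s=\infty\quad\text{if }s<1.\tag{2.2}$$
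The first follows from $Z_n(t)\le\rho^{n(t-t')}Z_n(t')$ for $t'<t$. The second holds because $Z_n(s)\ge1$ for every $n$. Indeed, if $Z_n(s)<1$, then $s>0$, and continuity of this finite sum gives $Z_n(t)<1$ for some $t<s$. That contradicts the definition of $s$.

The next lemma is Falconer's covering argument [F2]; compare [KN, Lemma 3.2], which is credited there to Feng.

**Lemma 1.** *For every $v$:*

(a) *if $s<1$, then $\overline{\dim}_M X\le s$;*

(b) $\overline{\dim}_M X'\le\max\{1,s\}$.

*Proof.* For (a), put $E=I$ and $m=1$, and take $s<t<1$. For (b), we may assume $s<2$; put $E=J$ and $m=2$, and take $\max\{1,s\}<t<2$.

Let $B\supset X'$ be a disc and let $0<\delta<1$. Cut each $\omega\in E^{\mathbb N}$ at its shortest prefix $wj$, with $j$ a letter, such that $\alpha_m(A_{wj})\le\delta$. Then $\alpha_m(A_w)>\delta$, and $w\in I^*$ in both cases. The resulting sets $f_{wj}(B)$, which are possibly degenerate ellipses, cover $\pi_v(E^{\mathbb N})$.

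If $m=1$, such an ellipse is covered by $O(1)$ discs of radius $\delta$. If $m=2$, it has width $O(\delta)$ and length $O(\alpha_1(A_w))$, so $O(\alpha_1(A_w)/\delta)$ discs suffice. Since $\alpha_m(A_w)/\delta>1$, both bounds are $O(\delta^{-t}\varphi^t(A_w))$. Summing over $w\in I^*$ and $j\in J$ gives $O(\delta^{-t})$ discs in total, by (2.1). Now let $t$ decrease to its lower bound. ∎

**Proof of part (1).** By Theorem C and Lemma 1(b),
$$\min\{2,s\}=\dim_H X\le\overline{\dim}_M X'\le\min\{2,s\}.$$
Also $1=\dim_H\operatorname{proj}_V X\le\dim_H\operatorname{proj}_V X'\le1$ for every $V$. ∎

**Proof of part (3).** Among the rank one matrices of the tuple, choose $A$ to maximise $d=\dim_H\operatorname{proj}_{\ker(A)^\perp}X'$. Clearly $d\le\min\{1,\dim_H X'\}$. Cutting each infinite word at its first letter outside $I$, if it has one, gives
$$X'=X\cup\bigcup_{w\in I^*,\ j\in J\setminus I}f_{wj}(X').$$
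By Theorem C, $\dim_H X=\dim_H\operatorname{proj}_{\ker(A)^\perp}X\le d$. The set $f_{wj}(X')$ is a point if $A_j=0$, and it is an affine image of $\operatorname{proj}_{\ker(A_j)^\perp}X'$ if $A_j$ has rank one. So every set in this countable union has dimension at most $d$, and $\dim_H X'=d$. ∎

## 3. Part (2)

The following lemma is a case of the Marstrand–Mattila projection theorem. We include the proof, which is Kaufman's energy argument [K].

**Lemma 2.** *Let $g_w(y)=r_wy+\tau_w$, $w\in W$, be finitely many maps of $\mathbb R^N$, with $r_w\in\mathbb R$ and $0<|r_w|<1$. Let $Y$ be a non-empty compact set which is the disjoint union of the sets $g_w(Y)$. If $0<t<1$ and $S=\sum_w|r_w|^t>1$, then*
$$\dim_H\{y\cdot v:y\in Y\}\ge t\quad\text{for almost every }v\in\mathbb R^N.$$

*Proof.* Note that $\#W\ge2$. Let $\Delta>0$ be the least distance between two of the sets $g_w(Y)$. Let $\mu$ be the self-similar measure on $Y$ with weights $p_w=|r_w|^t/S$; it has no atoms. Two points whose addresses have longest common prefix $(w_1,\dots,w_n)$ are at distance at least $\Delta|r_{w_1}\cdots r_{w_n}|$. Hence
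$$\iint\frac{d\mu(y)\,d\mu(y')}{|y-y'|^t}\le\Delta^{-t}\sum_{n\ge0}\Big(\sum_w p_w^2|r_w|^{-t}\Big)^n=\Delta^{-t}\sum_{n\ge0}S^{-n}<\infty.$$
If $v$ is a standard Gaussian vector, then $\mathbb E|x\cdot v|^{-t}=C_t|x|^{-t}$, where $C_t<\infty$ because $t<1$. By Fubini's theorem, the image of $\mu$ under $y\mapsto y\cdot v$ has finite $t$-energy for almost every $v$. Apply the energy criterion. ∎

**Proof of part (2).** Fix a rank one matrix $A_k=u\ell$, with $u$ a column vector and $\ell$ a row vector. Put $K=J\setminus\{k\}$ and $r_w=\ell A_wu\in\mathbb R$. Then
$$\ell A_{wk}=r_w\ell,\tag{3.1}$$
and in particular $|r_w|\le\|A_{wk}\|<1$. In sums of powers of the $|r_w|$ we omit terms with $r_w=0$; this matters only if $s=0$.

**Step 1. The series $\sum_{w\in K^*}|r_w|^s$ diverges.**

Suppose first that the tuple is irreducible. Neither $\mathbb Ru$ nor $\ker\ell$ is invariant, so there are letters $a,b$ with $A_au\notin\mathbb Ru$ and $\ell A_b\notin\mathbb R\ell$. Neither letter is $k$. Thus $\{u,A_au\}$ is a basis of $\mathbb R^2$, and $\{\ell,\ell A_b\}$ is a basis of its dual. The numbers $r_w,r_{wa},r_{bw},r_{bwa}$ are the four entries of $A_w$ with respect to these bases. By equivalence of norms, there is $c>0$ such that
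$$\max\{|r_w|,|r_{wa}|,|r_{bw}|,|r_{bwa}|\}\ge c\|A_w\|\quad\text{for all }w.\tag{3.2}$$

Suppose instead that the tuple is dominated. Let $C$ be the set of non-zero vectors on the lines of $\mathcal C$, so that $A_wC\subset C$ for all $w$. Since $A_k$ maps lines of $\mathcal C$ to interior lines of $\mathcal C$, the form $\ell$ has no zero on $C$, and $u$ is an interior point of $C$. As $\mathcal C$ is compact, there are $\kappa,\varepsilon>0$ such that $|\ell x|\ge\kappa|x|$ on $C$ and $u+h\in C$ whenever $|h|\le\varepsilon$. On this disc, $\ell A_w(u+h)$ never vanishes, so it has constant sign. Therefore
$$2|r_w|=|\ell A_w(u+h)|+|\ell A_w(u-h)|\ge\kappa\big(|A_w(u+h)|+|A_w(u-h)|\big)\ge2\kappa|A_wh|.$$
Maximising over $h$ gives
$$|r_w|\ge\kappa\varepsilon\|A_w\|\quad\text{for all }w.\tag{3.3}$$

In either case, take $s$-th powers, sum over $w\in I^*$, and use (2.2).

**Step 2. One self-similar set for all translations.**

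By Step 1, there is a finite set $W\subset K^*$, with $r_w\ne0$ for $w\in W$, such that $\sum_{w\in W}|r_w|^s>1$. Fix $t\in(s,1)$ such that still $\sum_{w\in W}|r_w|^t>1$.

Let $\Omega\subset J^{\mathbb N}$ be the compact set of infinite concatenations of the blocks $wk$, $w\in W$. Identify $(\mathbb R^2)^J$ with $\mathbb R^N$. Since $\pi_v(\omega)$ and $f_{wk}(0)$ are linear in $v$, we can define $y(\omega),\tau_w\in\mathbb R^N$ by
$$y(\omega)\cdot v=\ell\pi_v(\omega),\qquad \tau_w\cdot v=\ell f_{wk}(0)\qquad\text{for all }v.$$
By (3.1),
$$y(wk\omega)=r_w\,y(\omega)+\tau_w.$$
So the compact set $Y=y(\Omega)$ satisfies $Y=\bigcup_{w\in W}g_w(Y)$, where $g_w(y)=r_wy+\tau_w$.

**Step 3. The sets $g_w(Y)$ are disjoint.**

We first check the following property.

> **(T)** For each linear form $\lambda\ne0$ and all letters $i\ne j$, there is $v$ such that $\lambda\pi_v(i\eta)>\lambda\pi_v(j\eta')$ for all infinite words $\eta,\eta'$.

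Take a unit vector $e$ with $\lambda e=\|\lambda\|$. Set $v_i=e$, $v_j=-e$, and all other translations equal to $0$. Then $\pi_v(i\eta)$ and $\pi_v(j\eta')$ lie within distance $\rho/(1-\rho)<1$ of $e$ and $-e$ respectively. Hence $\lambda\pi_v(i\eta)>0>\lambda\pi_v(j\eta')$. This is the only use of $\rho<\frac12$.

Now let $\omega,\omega'\in\Omega$ begin with different blocks $wk$ and $w'k$. Neither block is a prefix of the other, because $k$ does not occur in $w$ or $w'$. So $\omega=qi\eta$ and $\omega'=qj\eta'$, where $i\ne j$ are letters and $q$ is a prefix of $w$. The form $\lambda=\ell A_q$ is non-zero because $r_w\ne0$. For the vector $v$ given by (T),
$$\big(y(\omega)-y(\omega')\big)\cdot v=\lambda\pi_v(i\eta)-\lambda\pi_v(j\eta')>0.$$
Thus $y(\omega)\ne y(\omega')$, as required.

**Step 4. Conclusion.**

For every $v$ we have $\{y\cdot v:y\in Y\}=\ell\pi_v(\Omega)\subset\ell(X'_v)$. By Lemma 2 and Lemma 1(a), for almost every $v$,
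$$\dim_H X'_v\ge\dim_H\ell(X'_v)\ge t>s\ge\overline{\dim}_M X_v.\qquad∎$$

This completes the proof of Theorem A.

## 4. Removing the bound 1/2

Property (T) has a second source. As in the proofs of transversality under the condition $\|A_i\|+\|A_j\|<1$ (see [SS, BSS]), we push two images of an invariant convex set to opposite ends of that set. Here the set is an infinite Minkowski sum.

**Lemma 3.** *Property (T) holds for every finite tuple $(A_a)_{a\in E}$ of contractions with $\sum_{w\in E^*}\|A_w\|<\infty$.*

*Proof.* Let $D$ be the closed unit disc, and put
$$Q=\Big\{\sum_{w\in E^*}A_wx_w: x_w\in D\Big\}.$$
This set is compact and symmetric, contains $0$, and satisfies $Q=D+\sum_{a\in E}A_aQ$.

Let $e$, $x_i$, $x_j$ maximise $\lambda$ on $D$, $A_iQ$, $A_jQ$ respectively. Set $v_i=e+x_j$, $v_j=-e-x_i$, and all other translations equal to $0$. The identity for $Q$ shows that every $f_a$ maps $Q$ into itself, so the attractor lies in $Q$. Since $Q$ is symmetric and $\lambda e>0$,
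$$\lambda\pi_v(i\eta)\ge\lambda e+\lambda x_j-\lambda x_i>-\lambda e-\lambda x_i+\lambda x_j\ge\lambda\pi_v(j\eta').\qquad∎$$

**Proof of Theorem B.** We pass to a subsystem to which Lemma 3 applies. Keep the notation $A_k=u\ell$ and $r_w=\ell A_wu$.

By (2.2), together with (3.2) or (3.3), there are words $a,b$, each empty or a single letter other than $k$, such that $\sum_{w\in I^*}|r_{bwa}|^s=\infty$. Since $s<1$, the sum $L=\sum_{w\in I^*}\|A_w\|$ is finite by (2.1). Fix $m$ with $L\rho^m<1$. Sorting the words of length at least $m$ by their first $m$ letters, we find $q\in I^m$ such that
$$\sum_{w\in I^*}|r_{bqwa}|^s=\infty.\tag{4.1}$$

Treat the word $z=akbq$ as a new letter, and put $E=I\cup\{z\}$. Its matrix is $A_z=(A_au)(\ell A_{bq})$. By (4.1), this matrix has rank one, and the conclusion of Step 1 holds for the alphabet $E$ with $z$ in place of $k$. Cutting words of $E^*$ at the letter $z$ and using $\|A_z\|\le\rho^m$ gives
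$$\sum_{w\in E^*}\|A_w\|\le\sum_{n\ge0}L^{n+1}\rho^{mn}<\infty.$$
So (T) holds for $E$ by Lemma 3. Steps 2–4 now show that, for almost every choice of translations in $(\mathbb R^2)^E$, the attractor of the $E$-system has Hausdorff dimension greater than $s$.

For the translations
$$Tv=\big((v_i)_{i\in I},\,f_z(0)\big)\in(\mathbb R^2)^E,$$
that attractor is a subset of $X'_v$. We claim that the linear map $T$ is onto. Let $p$ be the first letter of $z=akbq$ outside $I$. There are two cases.

- The letter $p$ occurs only once in $z$. Then the coefficient of $v_p$ in $f_z(0)$ is $A_{z'}$, where $z'\in I^*$ is the part of $z$ before $p$.
- We have $p=a=b$. Then that coefficient is $\mathrm{Id}+A_aA_k$, with $\|A_aA_k\|<1$.

In both cases the coefficient is invertible. Varying $v_p$ therefore makes $f_z(0)$ arbitrary without changing $(v_i)_{i\in I}$, which proves the claim.

Preimages of null sets under a surjective linear map are null. Hence $\dim_H X'_v>s$ for almost every $v$, while $\overline{\dim}_M X_v\le s$ by Lemma 1(a). ∎
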